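# A Sharp Bound on Chaos in Classical Lattice Gauge Fields, and its Decay at High Energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximal Lyapunov exponent of the classical lattice Yang-Mills equations is known to be bounded uniformly in the energy and the lattice size. Its scaling exponent $\beta$ with the energy per plaquette $E$ therefore satisfies $\beta\le0$ at high energies. We determine the best uniform bound and show that typical orbits stay far below it. For any compact gauge group in $d$ spatial dimensions every orbit has $\lambda_{\max}\le2\sqrt d$, and for $SU(2)$ this value is attained at every $E\ge2$. For $SU(2)$ in three dimensions, with Gauss' law imposed, the microcanonical average of the sum of all positive exponents is at most $C_\epsilon E^{-1+\epsilon}$ per link, for every $\epsilon>0$ and uniformly in the lattice size. On any given lattice this yields $\beta\le-1$ and excludes the value $\beta=-1/2$ proposed on heuristic grounds.

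&nbsp;

The self-coupling of non-Abelian gauge fields can make their classical evolution chaotic, and Lyapunov exponents have long been used to estimate how fast such fields thermalize. Infinite-time averages require an ultraviolet cut-off, usually the spatial lattice of Kogut and Susskind [1]. The exponents then depend on the energy per plaquette, and a basic question is how they scale with it. We shall be concerned with bounds valid at all energies, and with the limit of high energy.

Consider a periodic lattice of $N^d$ sites, with $N\ge3$, $d\ge2$ and unit spacing. (For spacing $a$, energies and exponents are divided by $a$.) The gauge group is a closed subgroup $G\subset U(n)$, and matrices are given the inner product $\langle A,B\rangle=\frac1n\mathrm{Re\,tr}\,AB^\dagger$. Each link $e$ carries $U_e\in G$ and an electric field $P_e=\dot U_eU_e^{-1}$ in the Lie algebra. In the normalization of the appendix of [2], the Hamiltonian is

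$$H=H_0+V=\tfrac12\sum_e|P_e|^2+\sum_\square\Big(1-\tfrac1n\mathrm{Re\,tr}\,U_\square\Big).\tag{1}$$

The flow conserves the charges

$$Q_x=\sum_{e\text{ leaving }x}P_e-\sum_{e\text{ entering }x}U_e^{-1}P_eU_e ,$$

and Gauss' law is $Q_x=0$. For $d=3$, equilibrium at energy $E$ per plaquette is described by the invariant probability measure

$$d\mu_E\propto\delta(H-3N^3E)\prod_x\delta(Q_x)\,dU\,dP .\tag{2}$$

We write $\lambda_{\max}=\lambda_1\ge\lambda_2\ge\dots$ for the Lyapunov exponents of an orbit and $h$ for the sum of the positive ones. They are computed in the whole tangent space, so upper bounds apply also to perturbations respecting the constraints. A bar denotes the average over $\mu_E$. We do not assume ergodicity.

Numerical studies of $\lambda_{\max}$ and $h$ go back to Müller and Trayanov [3] and Gong [4], and indicated roughly linear growth with $E$. Nielsen, Rugh and Rugh [2] argued for a law $E^{1/4}$ at low energies, which the longer simulations of Müller [5] did not support (see also [6]). We leave that region aside. The rigorous result of [2] is the $SU(2)$ bound

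$$\lambda_{\max}\le\sqrt{(d-1)(4+\sqrt{17})}\qquad(=4.03\ldots\text{ for }d=3).\tag{3}$$

H. H. Rugh [7] later gave a bound for all subgroups of $U(n)$. We recall its constant as $\sqrt{8(d-1)}$, which is what results from estimating the plaquettes one at a time, but have not rechecked it against the published text. General bounds in terms of the curvature of the potential have recently been discussed by Das [8].

Such estimates give $\beta=d\log\lambda/d\log E\le0$ asymptotically. Whether the exponent saturates or decays was left open in [2, 6], and a footnote in [2] proposes $\beta=-1/2$ heuristically. We shall prove that the most unstable orbits saturate, while for typical orbits the exponents decay faster than proposed.

**(I)** *For every $G$, $d$ and $N$, every orbit satisfies*

$$\lambda_{\max}\le2\sqrt d\qquad(=3.46\ldots\text{ for }d=3).\tag{4}$$

*For $G=SU(2)$, even $N$ and every $E\ge2$, equality holds on an orbit obeying Gauss' law.*

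**(II)** *Let $G=SU(2)$ and $d=3$. For every $\epsilon>0$ there is a constant $C_\epsilon$ such that, for all $N\ge3$ and $E\ge4$,*

$$\bar h\le C_\epsilon\,N^3\,E^{-1+\epsilon}.\tag{5}$$

The proofs are given in Appendices A and B.

By (I), no estimate valid for all orbits can improve on $\beta\le0$. On the other hand $\lambda_{\max}\le h$, so (II) gives on every fixed lattice

$$\limsup_{E\to\infty}\frac{\log\bar\lambda_{\max}}{\log E}\le-1 .\tag{6}$$

The orbits with $\lambda_{\max}>E^{-1+2\epsilon}$ fill at most a fraction $C_\epsilon N^3E^{-\epsilon}$ of the energy surface.

Two further consequences hold uniformly in the volume. By Ruelle's inequality, which bounds the Kolmogorov-Sinai entropy by $\bar h$, the entropy per site is $O(E^{-1+\epsilon})$. Also $\lambda_j\le h/j$, so $\bar\lambda_j\le C_\epsilon\theta^{-1}E^{-1+\epsilon}$ whenever $j\ge\theta N^3$.

The power in (5) has an intuitive explanation. At high energy each link runs along a great circle with frequency $I_e=|P_e|\sim\sqrt E$. The force from a plaquette averages out unless one of the combinations $I_1\pm I_2\pm I_3\pm I_4$ is of order one, which has probability about $E^{-1/2}$. If every such resonance were chaotic one would find $\beta=-1/2$. An isolated resonance, however, is close to a pendulum, which is integrable. Strong chaos needs two neighboring resonances, and their probability is about $1/E$.

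This picture goes back to Chirikov [9], and was developed for oscillator chains by Basko [10] and Mulansky et al. [11]. De Roeck and Huveneers [12] used the rarity of resonances to bound energy transport rigorously.

Several obstacles separate the picture from a bound on Lyapunov exponents. Resonances appear and disappear along an orbit. A perturbation amplified at one chaotic spot spreads over the whole lattice. The directions of the non-Abelian electric fields are additional slow variables, and Gauss' law couples all the links. We deal with the spreading by bounding $h$ by a sum of local terms which obey a Riccati equation. Its damping term prevents distant chaos from making these terms large.

Finally, we comment on what remains open. The counting above suggests that the power $-1$ in (5) is exact, but we prove no lower bound for $\bar h$. The constant $C_\epsilon$ is not explicit, so we do not locate the energy at which the decay begins. In (6) the lattice is fixed. If $N\to\infty$ is taken first, rare chaotic spots may keep the single largest exponent of order one, and for that exponent we then have only (4).

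### Appendix A

As in [2], we look for a norm whose time derivative is bounded by the norm itself. The trick is already visible for $\dot x=y$, $\dot y=-m(t)x$ with $|m|\le c^2$. The form $c^2x^2+y^2$ has derivative $2(c^2-m)xy\le2c(c^2x^2+y^2)$, so the exponent is at most $c$. The new point is to find the optimal $c$ on the lattice.

We may take $N$ even, since an orbit and its perturbations extend periodically to a lattice of twice the size. Reversing a link replaces $U_e$ by $U_e^{-1}$ and leaves (1) unchanged. We therefore *orient every link from its even to its odd endpoint*.

Let $\partial_\xi$ denote the derivative along $\delta U_e=\xi_eU_e$, and put $\eta_e=\delta P_e$. The equations of motion are $\dot U_e=P_eU_e$ and $\langle\eta,\dot P\rangle=-\partial_\eta V$ for all $\eta$. Their linearization is

$$\dot\xi_e=\eta_e+[P_e,\xi_e],\qquad\dot\eta=-M\xi,\qquad\langle\eta,M\xi\rangle=\partial_\xi\partial_\eta V .\tag{7}$$

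With our orientation a plaquette reads $U_\square=ab$, where $a=U_1U_2^{-1}$ and $b=U_3U_4^{-1}$. The pairs of links $(1,4)$ and $(2,3)$ meet at its even corners, and the pairs $(1,2)$ and $(3,4)$ at its odd corners. Setting $\hat\xi_e=U_e^{-1}\xi_eU_e$, we have

$$\partial_\eta\,\mathrm{tr}\,ab=\mathrm{tr}\,(\eta_1-\eta_4)ab+\mathrm{tr}\,(\eta_3-\eta_2)ba ,$$

$$\partial_\xi a=U_1(\hat\xi_1-\hat\xi_2)U_2^{-1},\qquad\partial_\xi b=U_3(\hat\xi_3-\hat\xi_4)U_4^{-1}.$$

The plaquette thus contributes to $|\langle\eta,M\xi\rangle|$ at most

$$\big(|\eta_1-\eta_4|+|\eta_3-\eta_2|\big)\big(|\hat\xi_1-\hat\xi_2|+|\hat\xi_3-\hat\xi_4|\big).$$

By the Cauchy-Schwarz inequality,

$$|\langle\eta,M\xi\rangle|\le2\Big(\sum_{\text{even corners}}|\eta_e-\eta_{e'}|^2\Big)^{1/2}\Big(\sum_{\text{odd corners}}|\hat\xi_e-\hat\xi_{e'}|^2\Big)^{1/2}.$$

For the $2d$ links at one site,

$$\sum_{e<e'}|\eta_e-\eta_{e'}|^2=2d\sum_e|\eta_e|^2-\Big|\sum_e\eta_e\Big|^2 .$$

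Each pair of these links forms at most one corner, and each link has exactly one even and one odd end. Hence $\|M\|\le4d$.

Now put $\mathcal G=4d|\xi|^2+|\eta|^2$. Since $\langle\xi_e,[P_e,\xi_e]\rangle=0$,

$$\dot{\mathcal G}=2\langle\eta,(4d-M)\xi\rangle\le16d\,|\xi||\eta|\le4\sqrt d\;\mathcal G ,$$

which proves (4).

For the case of equality, return to the usual orientation, take a unit element $A\in su(2)$, and set

$$U_{x,\mu}(t)=(-1)^{x_1+\dots+x_{\mu-1}}\exp(\delta_{\mu1}\,\omega tA).$$

All plaquettes equal $-1$, so the force vanishes and this is an orbit. It obeys Gauss' law and has $E=2+\omega^2/(d(d-1))$. Perturbations $\xi=\alpha A$, with $\alpha$ a real link field, satisfy $\ddot\alpha=\mathrm{curl}^*\mathrm{curl}\,\alpha$. The field $\alpha_{x,\mu}=(-1)^{x_1+\dots+x_d}c_\mu$ with $\sum_\mu c_\mu=0$ is divergence free and is an eigenvector with eigenvalue $4d$. It gives a solution growing as $e^{2\sqrt d\,t}$. This proves (I).

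### Appendix B

We again begin with a simple example. For $\dot v=\lambda v$, the quantity $\Pi=e^{2\lambda t}/(1+\int_0^te^{2\lambda s}ds)$ obeys $\dot\Pi=2\lambda\Pi-\Pi^2$ and tends to $2\max(\lambda,0)$. It measures the instability while remaining bounded. Its matrix version is the error covariance of the Kalman-Bucy filter [13], whose relation to the positive Lyapunov exponents is known [14, 15]. We shall estimate this matrix link by link.

Fix $0<\epsilon<1/2$ and put $L=E^\epsilon$. By (4) we may assume $E$ large. Constants $C$ may depend on $\epsilon$, but not on $N$ or $E$.

**(i) Variables.** Regard $SU(2)$ as the unit quaternions. Put $I_e=|P_e|$ and $n_e=P_e/I_e$, and define

$$z_e=U_e-i\,n_eU_e\in\mathbb C^4 ,$$

where $i$ commutes with the quaternions. Note that $|\dot P_e|\le4$.

To define a metric, choose a smooth positive function $I_e^*$ of $P_e$ which equals $I_e$ for $I_e\ge1$. For $I_e<1$ replace $n_e$ by $P_e/I_e^*$ in $z_e$. The nine real components $x_{e,j}$ of $(z_e,I_e^*)$ embed the phase space in a Euclidean space, and we use the induced metric.

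For a one-form, $O(a)$ refers to its norm. For a function, $F=O_1(a)$ means $|F|+\|dF\|\le Ca$. All forms used for a link $e$ are *local*: they involve only links at bounded distance from $e$. A complex form stands for its real and imaginary parts.

For a form $\ell$ along an orbit, define $\mathcal D\ell$ by $\frac d{dt}\ell(v)=(\mathcal D\ell)(v)$ for all solutions $v$ of (7). In particular $\mathcal D\,dF=d\dot F$. For $I_e\ge1$ we have $\dot I_e=O_1(1)$ and

$$\dot z_e=iI_ez_e-i\dot n_eU_e=iI_ez_e+O_1(1/I_e).$$

Together with compactness of the region $I_e\le1$, this gives everywhere

$$\mathcal D\,dz_e=iI_e^*\,dz_e+O(1),\qquad\mathcal D\,dI_e^*=O(1).\tag{8}$$

For $I_e\ge1$ put $\vartheta_e=\langle n_e,\xi_e\rangle$ and $\zeta_e=dz_e-iz_e\vartheta_e$. By (7) and the equation for $\dot z_e$,

$$\mathcal D\vartheta_e=dI_e+O(1/I_e),\qquad\mathcal D\zeta_e=iI_e\zeta_e+O(1/I_e).\tag{9}$$

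We write $\dot F=\{F,H\}$ and use brackets only where the actions $I_e$ involved exceed 1. The flow of $I_e$ is $U_e\mapsto e^{\theta n_e}U_e$, so $\{z_e,I_e\}=iz_e$. Every monomial $F$ in $z,\bar z$ therefore has a *weight*, an integer vector $k$ with $\{F,I_e\}=ik_eF$. It follows that $\{F,H_0\}=i(k\cdot I)F$. Brackets between components of $z_e,\bar z_e$ are polynomials in $z_e,\bar z_e$ divided by $I_e$.

A *symbol of order $m$* is a finite sum of monomials, each divided by a product of $m$ factors $k\cdot I$ with nonzero integer vectors $k$. The Leibniz rule gives three facts.

- The bracket of symbols of orders $m$ and $m'$ has order $m+m'+1$. It retains their denominators, and weights add.
- If both symbols have weight zero, the new denominator is an action $I_e$.
- A term whose denominators all exceed 1 in modulus is $O_1$ of the inverse modulus of their product.

Since $U_e=(z_e+\bar z_e)/2$, we have $V=\sum_kV_k$ up to a constant, which we drop. Here $V_k$ has weight $k$ and $V_{-k}=\bar V_k$. The sum runs over the *plaquette vectors*, which have entries $\pm1$ on the four links of one plaquette and vanish elsewhere. For other $k$ we set $V_k=0$.

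**(ii) The Riccati equation.** Let $\Phi(t)$ be the tangent flow along an orbit, and set

$$W(t)=1+\int_0^t\Phi^*\Phi\,ds,\qquad\Pi=\Phi W^{-1}\Phi^* .$$

Then $\frac d{dt}\log\det W=\mathrm{tr}\,\Pi$. Compactness of the energy surface gives $W(T)\ge1+c\,\Phi(T)^*\Phi(T)$ for $T\ge1$, with $c>0$ independent of $T$. By Oseledets' theorem, the singular values of $\Phi(T)$ have exponential rates $\lambda_j$ for almost every orbit. Hence

$$2h\le\liminf_{T\to\infty}\frac1T\int_0^T\sum_ep_e\,dt,\qquad p_e=\sum_{j=1}^9\Pi(dx_{e,j}).\tag{10}$$

Here forms are identified with vectors, $\Pi(\ell,\ell')=\langle\ell,\Pi\ell'\rangle$ and $\Pi(\ell)=\Pi(\ell,\ell)$. Differentiation gives

$$\tfrac d{dt}\Pi(\ell,\ell')=\Pi(\mathcal D\ell,\ell')+\Pi(\ell,\mathcal D\ell')-\langle\Pi\ell,\Pi\ell'\rangle .\tag{11}$$

Apply this to the forms (8). The rotation $iI_e^*dz_e$ cancels in the sum over $j$, so $\dot p_e\le Cu-u^2$, where $u^2=\sum_j\|\Pi\,dx_{e,j}\|^2\ge p_e^2/9$. Since $p_e(0)\le9$, we obtain at all times

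$$p_e\le C,\qquad\Pi(\ell)\le\|\ell\|^2\sum_{e'\in\,\mathrm{supp}\,\ell}p_{e'}\le C\|\ell\|^2\quad\text{for local }\ell .\tag{12}$$

The main tool is the following refinement. Let $\ell=(\ell_1,\dots,\ell_m)$, $m\le C$, be real local forms, not necessarily independent. Suppose that on $[t_0,t_1]$

$$\mathcal D\ell=B(t)\ell+r(t),$$

with $B$ a matrix and $r$ a family of forms. Let $\kappa>0$ be a constant with $\|\ell(t_0)\|^2/\kappa\le E^C$. *Then there is a function $\Theta(t)\ge0$ such that*

$$\int_{t_0}^{t_1}\Theta\,dt\le C\log E+C\int_{t_0}^{t_1}\Big(|B+B^T|+\frac{\|r\|^2}\kappa\Big)dt,\tag{13}$$

*and, at each time and for every $c\in\mathbb R^m$,*

$$\Pi(c\cdot\ell)\le\|c\cdot\ell\|^2\,\Theta+\kappa|c|^2 .\tag{14}$$

To see this, put $\Gamma_{jk}=\Pi(\ell_j,\ell_k)$, $S_{jk}=\langle\Pi\ell_j,\Pi\ell_k\rangle$, $\Sigma=(\kappa+\Gamma)^{-1}$ and $\Theta=\mathrm{tr}\,\Sigma S$. By (11),

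$$\tfrac d{dt}\log\det(1+\Gamma/\kappa)=\mathrm{tr}\,(B+B^T)\Gamma\Sigma+2\sum_{j,k}\Sigma_{jk}\langle r_j,\Pi\ell_k\rangle-\Theta .$$

We have $0\le\Gamma\Sigma\le1$, and the middle term is at most $\Theta/2+2\|r\|^2/\kappa$. The logarithm is non-negative, and by (12) it is initially at most $C\log E$. Integration gives (13).

Next let $p=\Pi(c\cdot\ell)$. Then $\Sigma\ge cc^T/(\kappa|c|^2+p)$ and $\|c\cdot\ell\|^2\,c^TSc\ge p^2$. Therefore

$$\|c\cdot\ell\|^2\Theta\ge\frac{p^2}{p+\kappa|c|^2}\ge p-\kappa|c|^2 ,$$

which is (14).

**(iii) Resonances are rare.** From now on $k,k'$ denote primitive integer vectors with bounded entries, supported in a box of bounded size. Call the pair $(k,k')$ *admissible* if $k'\ne\pm k$, or if both are the same unit vector up to sign. With $m_E(a)=\min(1,a/\sqrt E)$, we claim that for admissible pairs

$$\mu_E\big(|k\cdot I|\le a,\ |k'\cdot I|\le a'\big)\le C\,m_E(a)\,m_E(a').\tag{15}$$

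If $k$ is a plaquette vector and we add the condition $V_k\in\mathcal F$, for a Borel set $\mathcal F\subset\mathbb C$, the bound gains a factor $\pi(\mathcal F)$. Here $\pi$ is the law of $V_k$ when its four pairs $(U_e,n_e)$ are independent and uniform. In this step $z_e$ has its unmodified definition.

We first pass to a Gaussian measure. For almost every $U$, Gauss' law defines a space of fields $P$ of dimension $m=6N^3$. Under $\mu_E$ the field is uniform on the sphere in this space of radius $\sigma(U)$, where

$$\sigma^2=2(3N^3E-V)\ge mE/2$$

and $V$ includes its constant. Consider the probability measure

$$d\mathbb P\propto\sigma(U)^{m-2}e^{-|P|^2/2}\prod_x\delta(Q_x)\,dU\,dP .$$

Polar coordinates show that under $\mathbb P$ the pair $(U,\sigma P/|P|)$ has law $\mu_E$. It is independent of $|P|$, and $\mathbb P(|P|^2\le2m)\ge1/2$. Since $V_k$ is unchanged by rescaling $P$, it suffices to prove the claims for $\mathbb P$, with $\min(1,a)$ in place of $m_E(a)$.

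Take a cubic box $\mathcal B$ of bounded size containing the supports in its interior. If it does not fit, take the whole lattice. Let $\mathcal S$ be the set of links with both ends in $\mathcal B$. Mark one interior plaquette, chosen to be that of $k$ if $k$ is a plaquette vector, and to contain the link of $k$ if $k$ is a unit vector. Changing one $U_e$ changes $\log\sigma^{m-2}$ by at most 4. At the price of a bounded factor we may therefore set $U_e=1$ in this weight for all $e\in\mathcal S$.

Under $dU_e\,dP_e$ the directions $n_e$ and $U_e^{-1}n_eU_e$ at the two ends of a link are independent and uniform, and the action has measure $I_e^2dI_e$. At each site of $\mathcal B$ choose three unmarked links of $\mathcal S$, and integrate $\delta(Q_x)$ over their directions at that site. The result is a value of the density of a three-step random flight, which is at most $1/(8\pi I_1I_2I_3)$. Indeed, two steps have density at most $1/(8\pi I_1I_2|y|)$ at $y$, and the mean of $1/|y|$ over any sphere of radius $I_3$ is at most $1/I_3$.

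What remains is an integral with Gauss' law imposed only outside $\mathcal B$. This is at most $C$ times the normalizing integral of $\mathbb P$. For fixed $U$ the charges are Gaussian, with a covariance matrix $\mathcal C$ whose diagonal entries equal 6. Fischer's determinant inequality gives $\det\mathcal C\le6^{3|\mathcal B|}\det\mathcal C_{\rm outside}$. Thus the density at zero of the outside charges is at most $C$ times that of all the charges.

These steps can be carried out with narrow Gaussians in place of the delta functions, with uniform bounds. The random flight estimate, applied to the whole lattice, also shows that (2) is normalizable.

Each link has been chosen at most twice, and the marked links never. So the joint law of the actions in $\mathcal S$ and the marked pairs $(U_e,n_e)$ is dominated by

$$C\prod_{e\in\mathcal S}e^{-I_e^2/4}dI_e\prod_{e\text{ marked}}\min(1,I_e^2)\,dU_e\,dn_e .$$

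For independent $k,k'$, the claims follow because a non-degenerate two-dimensional Gaussian and its marginals have bounded densities. For a repeated unit vector they follow from the factor $I_e^2$.

We record two consequences. Put $\Omega_k=\min\big(\sqrt E,\max(1,|k\cdot I|)\big)$. Summing (15) over dyadic values of $a,a'$ gives

$$\int\frac{d\mu_E}{\Omega_k\Omega_{k'}}\le\frac{C\log^2E}E .\tag{16}$$

As $2\times2$ matrices, $z_e/2$ and $\bar z_e/2$ are rank-one projectors times $U_e$. For uniform $(U_e,n_e)$ each has the law of $uv^\dagger$, with $u,v$ independent uniform unit spinors. The same holds for the two components of $U_e^{-1}$. Under $\pi$, therefore, $-2V_k$ is a product of four independent overlaps $v^\dagger u'$, each uniform in the unit disc. It follows that $|V_k\,\mathrm{Im}V_k|^{\epsilon-1}$ is $\pi$-integrable. A second dyadic summation gives, for plaquette vectors $k$,

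$$\int_{|k\cdot I|\le CL}\frac{\big|(k\cdot I)\,V_k\,\mathrm{Im}V_k\big|^{\epsilon-1}}{\Omega_{k'}}\,d\mu_E\le\frac{CL\log E}E .\tag{17}$$

**(iv) Resonances change slowly.** Fix $k$, and write $\Delta=k\cdot I$ and $f=V_k$. Define

$$\tilde I_e=I_e+\sum_{j\ne\pm k}\frac{j_eV_j}{j\cdot I},\qquad\tilde\Delta=k\cdot\tilde I .$$

Suppose that the nearby actions, and the nearby plaquette frequencies $|j\cdot I|$ with $j\ne\pm k$, are at least $\max(1,1/(C\nu))$. Since $\dot I_e=-i\sum_jj_eV_j$, the rules in (i) give

$$\tilde I_e=I_e+O_1(\nu),\qquad\dot{\tilde I}_e=2k_e\,\mathrm{Im}f+O_1(\nu^2),\qquad\dot f=i\Delta f+O_1(\nu).\tag{18}$$

Let $w_k=\Delta^2/(2|k|^2)+2\,\mathrm{Re}f$ and $g_k=\log(2+w_k)$. As $|f|\le1/2$, the quantity $2+w_k$ is comparable to $1+\Delta^2$. Let $D$ be the smallest $\Omega_j$ at time $t$ among the unit and plaquette vectors just listed. Then

$$|w_k(t+1)-w_k(t)|\le C(1+|\Delta(t)|)/D .$$

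For bounded $D$ this is clear, because $|\dot I_e|\le4$. For large $D$, (18) holds throughout the unit interval with $\nu=1/D$. Replacing $\Delta$ by $\tilde\Delta$ in $w_k$ then changes it by $O(\nu(1+|\Delta|))$, and by (18) the resulting function has a derivative of the same size.

Consequently $|g_k(t+1)-g_k(t)|\le C/(\Omega_kD)$. By (16) and invariance, the mean of this increment is at most $C\log^2E/E$.

Now fix a link $e$. Let $\mathcal K$ be the set of primitive vectors supported within distance $R$ of $e$, with entries at most $R$ in modulus. The number $R=R(\epsilon)\ge5$ is chosen in (v). Divide the time axis into *windows* with integer endpoints, closing a window as soon as the increments $|g_k(t+1)-g_k(t)|$, summed over the window and over $k\in\mathcal K$, reach 1.

Within a window each $1+|k\cdot I|$, $k\in\mathcal K$, varies by at most a constant factor. For integer $T$, the number $\mathcal N_e(T)$ of windows needed to cover $[0,T]$ satisfies

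$$\overline{\mathcal N_e(T)}\le1+CT\log^2E/E .\tag{19}$$

At the start of a window, let $k$ minimize $\Omega_k$ over $\mathcal K$. Let $k'$ minimize $\Omega_{k'}$ among the admissible partners of $k$ in $\mathcal K$. Call the two minima $D_1\le D_2$. Every unit vector in $\mathcal K$ is an admissible partner.

If $D_2\le L$, we simply use (12):

$$p_e\le CL^2/(D_1D_2).\tag{20}$$

The other two cases are treated next. In both, all nearby actions exceed $D_2/C>1$ throughout the window.

**(v) No resonance, $D_1>L$.** We use the classical Lie series construction of a normal form. With a formal parameter $\gamma$, we seek real series $\chi=\sum_{s\ge1}\gamma^s\chi_s$ and $Z=\sum_{s\ge1}\gamma^sZ_s$, with $Z$ of weight zero, such that

$$\mathcal T(H_0+Z)=H_0+\gamma V,\qquad\mathcal T=\exp\{\,\cdot\,,\chi\}.$$

At order $\gamma^s$ this reads $\{H_0,\chi_s\}+Z_s=K_s$. Here $K_1=V$, and for $s>1$ the term $K_s$ consists of iterated brackets of earlier $K$'s and $Z$'s with earlier $\chi$'s. Take $Z_s$ to be the weight-zero part of $K_s$, and

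$$\chi_s=\sum_{j\ne0}\frac{iK_{s,j}}{j\cdot I},$$

where $K_{s,j}$ is the part of weight $j$. By induction, $Z_s$ has order $2s-2$ and $\chi_s$ has order $2s-1$. Since no plaquette vector is zero, $Z_1=0$.

Set $\omega_0=I_e+\partial Z/\partial I_e$, the derivative being taken at fixed $z$, and $\omega_{j+1}=\{\omega_j,Z\}$. These series have weight zero, and

$$\{z_e,H_0+Z\}=i\omega_0z_e+z',\qquad\{\omega_j,H_0+Z\}=\omega_{j+1}.$$

Every term of $z'$ has an action denominator and at least two further denominators. For $j\ge1$, every term of $\omega_j$ has $j$ action denominators and at least $2j$ further ones. The map $\mathcal T$ retains these denominators, and it respects products and brackets.

Choose integers $j_0\ge1/\epsilon$ and $s_0\ge(j_0+1)/\epsilon$. Let $\hat F$ denote $\mathcal TF$ truncated after $\gamma^{s_0}$ and evaluated at $\gamma=1$. A bracket of two terms vanishes unless they share a link. So $\hat z_e$, $\hat z'$ and $\hat\omega_0,\dots,\hat\omega_{j_0}$ are local, with the number of terms and the coefficients bounded independently of $N$. Choose $R$ so that all their denominators are integer multiples of frequencies $k\cdot I$ with $k\in\mathcal K$, and all their links lie within distance $R-2$ of $e$.

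In each of these series the coefficient of $\gamma^s$, $s\ge1$, has order at least $s$. Truncation produces two kinds of error: the bracket of the last coefficient with $V$, and the terms beyond $\gamma^{s_0}$ in the product $\hat\omega_0\hat z_e$. Both are $O_1(L^{-s_0})$, hence $O_1(E^{-j_0-1})$.

With $\kappa=1/(D_1D_2)\ge1/E$ we therefore have

$$\dot{\hat z}_e=i\hat\omega_0\hat z_e+O_1(\kappa),\qquad\dot{\hat\omega}_j=\hat\omega_{j+1}+O_1(\kappa^{j_0+1})\quad(j<j_0),$$

$$\hat\omega_{j_0}=O_1\big((\kappa/D_1)^{j_0}\big)=O_1(\kappa^{j_0+1}).$$

Apply (13) and (14) to the family

$$\ell=\big(d\hat z_e,\ \kappa^{-1}d\hat\omega_0,\ \kappa^{-2}d\hat\omega_1,\ \dots,\ \kappa^{-j_0}d\hat\omega_{j_0-1}\big).$$

The rotation $i\hat\omega_0\,d\hat z_e$ is antisymmetric. All other entries of $B$, and the remainder $r$, are $O(\kappa)$. Moreover $dz_e-d\hat z_e$ and $dI_e-d\hat\omega_0$ are $O(1/L)$. Using (12) for these differences, we obtain for the integral over the window

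$$\int p_e\,dt\le C\log E+C\int\frac{dt}{D_1D_2}+\frac C{L^2}\sum_{e'\text{ near }e}\int p_{e'}\,dt .\tag{21}$$

**(vi) One resonance, $D_1\le L<D_2$.** Put $\nu=1/D_2$, and use (13) and (14) with $\kappa=\nu$. Throughout the window $|\Delta|\le CL$. In this step the constants in $O$, $O_1$ and $\lesssim$ may contain a factor $L^{c_0}$, where $c_0$ is an absolute number, independent of $\epsilon$.

If $k_e=0$, or if $k$ is not a plaquette vector, then $\dot{\tilde I}_e=O_1(\nu^2)$ by (18). By (9), the family $(\zeta_e,\vartheta_e,\nu^{-1}d\tilde I_e)$ has $B+B^T$ and $r$ of size $O(\nu)$. It reproduces $dz_e$ and $dI_e$ with bounded coefficients, up to $O(\nu)$. Since $\nu\le L/(D_1D_2)$, this gives

$$\int p_e\,dt\lesssim\log E+\int\frac{dt}{D_1D_2}.\tag{22}$$

Otherwise $e$ lies on the resonant plaquette, and we must exhibit the pendulum. Write $\{f,\bar f\}=-ib$. The symbol $b$ is real, of order 1 and of weight zero, so $b=O_1(\nu)$ and $\dot b=O_1(\nu^2)$. We have exactly

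$$\dot f=i\tilde\Delta f-ib+\sum_{j\ne\pm k}f_j,\qquad f_j=\{f,V_j\}-i(k\cdot j)\frac{fV_j}{j\cdot I}.$$

Each $f_j$ has order 1 and weight $k+j$, so

$$\frac d{dt}\,\frac{f_j}{i\,j\cdot I}=f_j+\frac{\Delta f_j}{j\cdot I}+O_1(\nu^3)=f_j+O_1(\nu^2).$$

Put

$$\tilde f=f-\sum_{j\ne\pm k}\frac{f_j}{i\,j\cdot I}=f+O_1(\nu^2),\qquad y=(y_0,y_1,y_2)=(\tilde\Delta,\mathrm{Re}\tilde f,\mathrm{Im}\tilde f).$$

Together with (18), the preceding equations give

$$\dot y=X+O_1(\nu^2),\qquad X=(8y_2,\ -y_0y_2,\ y_0y_1-b).$$

A direct calculation, with gradients in $y$, shows that

$$X=2\nabla w\times\nabla q,\qquad w=\tfrac18y_0^2+2y_1,\qquad q=y_1^2+y_2^2+\tfrac14by_0 .$$

Thus $\dot w$, $\dot q$ and $\dot b$ are all $O_1(\nu^2)$. So is the derivative of $J=\tilde I_e-k_e\tilde\Delta/4$.

We next need forms measuring displacement along the pendulum orbit, regularized near its fixed points. Define

$$\rho=|X|^2+\nu,\qquad\tau=\frac{X\cdot dy}\rho,\qquad\tau'=\frac{\nu\,dy}{\rho^{3/2}},\qquad\psi=\sum_{e'}k_{e'}\vartheta_{e'} .$$

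Let the family $\ell$ consist of

$$\zeta_{e'}\ \ (k_{e'}\ne0),\qquad\vartheta_e-\tfrac14k_e\psi,\qquad\nu^{-1}(dJ,dw,dq,db),\qquad\tau,\qquad\tau' .$$

We write $O(a)\ell$ for a combination of these forms with coefficients $O(a)$. By (9) and the approximate conservation laws, the first three groups contribute $O(\nu)$ to $B+B^T$ and to $r$.

For the last two, observe that

$$X\times dy=2\nabla q\,dw-2\nabla w\,(dq-\tfrac14y_0\,db)=O(\nu)\ell .$$

Hence

$$dy-X\tau=\frac{\nu\,dy-X\times(X\times dy)}\rho=\frac\nu\rho\,dy+O(\nu/\sqrt\rho)\,\ell .$$

Since $\nu\,dy/\rho=\sqrt\rho\,\tau'$ and $\nu\le\rho$, this first shows that $dy=O(\sqrt\rho)\ell$. Inserting that on the right then gives $dy-X\tau=O(\nu/\sqrt\rho)\ell$.

Let $Y=\partial X/\partial y$. Then $|Y|\lesssim1$, $\mathcal D\,dy=Y\,dy+O(\nu)$, $\dot X=YX+O(\nu^2)$ and $|\dot\rho|\lesssim\rho$. Differentiating, we find

$$\mathcal D\tau=\frac{\big((Y+Y^T)X\big)\cdot(dy-X\tau)}\rho+O(\nu/\sqrt\rho),$$

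$$\mathcal D\tau'=\frac\nu{\rho^{3/2}}\Big(Y-\frac{3\dot\rho}{2\rho}\Big)dy+O(\nu/\sqrt\rho).$$

Both right-hand sides have the form $O(\nu/\rho)\ell+O(\nu/\sqrt\rho)$. As $\rho\lesssim1$, the integrand on the right of (13) is $O(\nu/\rho)$.

It remains to recover $dz_e=\zeta_e+iz_e\vartheta_e$ and $dI_e$ from $\ell$. We have

$$dI_e=dJ+\tfrac14k_e\,dy_0+O(\nu).$$

Since $f$ is a polynomial of weight $k$, the form $df-if\psi$ is a bounded combination of the $\zeta_{e'}$ and their conjugates. Therefore

$$if\psi=O(1)\ell+O(\nu^2).$$

Note also that $\rho\lesssim|f|^2+\nu$. There are two cases.

- If $|f|^2\ge\nu$, each $dx_{e,j}$ equals $c\cdot\ell+O(\nu)$ with $|c|\lesssim1/|f|$. Then (14) and (12) give $p_e\lesssim\Theta+\nu/\rho$.
- If $|f|^2<\nu$, then $\rho\lesssim\nu$, and the same bound follows from (12) alone.

Finally, $X$ differs by $O(\nu)$ from $(8\,\mathrm{Im}f,\,i\Delta f)$, so $|\Delta f\,\mathrm{Im}f|\lesssim\rho$. Using $\nu/\rho\le(\nu/\rho)^{1-\epsilon}$ and $\nu^{-\epsilon}\le L$, we arrive at

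$$\int p_e\,dt\lesssim\log E+\int\frac{|\Delta f\,\mathrm{Im}f|^{\epsilon-1}}{D_2}\,dt .\tag{23}$$

**(vii) Summation.** Let $\Psi_e$ be the sum of the integrands of (16) and (17) over the admissible pairs in $\mathcal K$. The latter are included only for plaquette vectors $k$, and on the set $|k\cdot I|\le CL$. This is a fixed function on phase space, and $\bar\Psi_e\le CL\log^2E/E$.

Throughout a window, $D_1$ and $D_2$ are comparable to the current values of $\Omega_k$ and $\Omega_{k'}$. Adding (20)–(23) over the windows, with the last one cut at $T$, gives

$$\int_0^Tp_e\,dt\le CL^{c_1}\Big(\mathcal N_e(T)\log E+\int_0^T\Psi_e\,dt\Big)+\frac C{L^2}\sum_{e'\text{ near }e}\int_0^Tp_{e'}\,dt ,$$

with an absolute exponent $c_1$.

Sum over $e$. Each link is near a bounded number of others, so for large $E$ the last term is absorbed into the left side. Now average over the invariant measure $\mu_E$, and use (10), (19) and Fatou's lemma:

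$$\bar h\le CN^3\,\frac{L^{c_1+1}\log^3E}E .$$

Since $L=E^\epsilon$, where $\epsilon$ is arbitrarily small and $c_1$ does not depend on it, this proves (II).
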